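\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nest}{\mathcal N}
\newcommand{\food}{\mathcal F}

\title{A short proof of the convergence of the two-nest ants process on triangle-series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-nest ants process, random walkers travel one after the other from one of two nests to a source of food, and reinforce their loop-erased trajectories. Mailler and Varin found the almost sure limit of this process on any triangle whose sides are series-parallel graphs. We give a short, self-contained proof of their theorem. One $L^2$-bounded martingale shows that the logarithms of the effective conductances of the three sides follow an explicit recursion, up to a convergent error, and a relative entropy shows that this recursion converges. The critical cases need no separate treatment. The single-nest theorem of Kious, Mailler and Schapira, on which the original proof depends, is not assumed and comes out as a by-product.
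\end{abstract}

\section{Introduction}

Kious, Mailler and Schapira~\cite{KMSa,KMSb} proposed the ants process as a probabilistic explanation of how ants locate short routes to their food using pheromones alone. They showed in~\cite{KMSa} that, on a series-parallel graph and with loop-erased reinforcement, the edges whose weights grow linearly are exactly those lying on a geodesic from the nest to the food.

Motivated by the networks built by the slime mould physarum, Mailler and Varin~\cite{MV} added a second nest. They proved convergence when the graph is a triangle with series-parallel sides, and found three regimes, according to which triangle inequalities the lengths of the sides satisfy. Their proof combines the results of~\cite{KMSa} with a bijection on paths, the ODE method, the theory of planar flows and several comparisons with urns.

The purpose of this paper is to prove the same theorem more simply. We use no earlier result on the ants process. The only outside facts we need are the formula for an escape probability in terms of effective conductance, the convergence of $L^2$-bounded martingales, and Pinsker's inequality.

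\subsection{The multi-nest ants process}

Let $G=(V,E)$ be a finite connected graph, possibly with multiple edges, with three distinct marked vertices: the nests $\nest_1,\nest_2$ and the food $\food$. Fix $\alpha\in(0,1)$ and give each edge $e$ the initial weight $W_e(0)=1$. Once $n$ ants have walked, the next one proceeds as follows.
\begin{enumerate}
\item[(a)] Independently of the past, it picks $\nest_1$ as its starting point with probability $\alpha$, and $\nest_2$ otherwise.
\item[(b)] It walks until it reaches $\food$, choosing at each step an incident edge $e$ with probability proportional to $W_e(n)$.
\item[(c)] Each visited vertex other than the starting point has an \emph{entry edge}, along which the ant first reached it. The ant returns from $\food$ to its starting point by always stepping back along the entry edge of its current vertex. This traces a simple path $\gamma_{n+1}$, the loop-erasure of the reversed trajectory.
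\end{enumerate}
The new weights are $W_e(n+1)=W_e(n)+\mathbf 1_{e\in\gamma_{n+1}}$.

\subsection{Main results}

\begin{definition}
A \emph{series-parallel graph} $H$ has two terminals, and is either a single edge, or is made of two smaller series-parallel graphs joined in series (one terminal of each is identified) or in parallel (both pairs of terminals are identified). A \emph{geodesic} of $H$ is a shortest path in $H$ between its terminals, and $h_H$ denotes its length.
\end{definition}

\begin{definition}
A \emph{triangle-SP graph} is the union of three series-parallel graphs that meet only at their terminals: $G_1$ between $\nest_1$ and $\food$, $G_2$ between $\nest_2$ and $\food$, and $G_3$ between $\nest_1$ and $\nest_2$. We write $\ell_i=h_{G_i}$, and $N_i(n)$ for the number of paths among $\gamma_1,\dots,\gamma_n$ that contain an edge of $G_i$.
\end{definition}

\begin{theorem}[Mailler and Varin~\cite{MV}]\label{thm:main}
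Let $G$ be a triangle-SP graph, labelled so that $\ell_1\le\ell_2$, and let $\alpha\in(0,1)$. Almost surely, $(N_1(n),N_2(n),N_3(n))/n$ converges to the following vector $\nu=(\nu_1,\nu_2,\nu_3)$.
\begin{enumerate}
\item[{\bf (i)}] If $\ell_2\ge\ell_1+\ell_3$, then $\nu=(1,0,1-\alpha)$.
\item[{\bf (ii)}] If $\ell_2<\ell_1+\ell_3$ and $\ell_3<\ell_1+\ell_2$, then $\nu=(\beta_1,1-\beta_1,\beta_3)$, where
\begin{gather*}
\beta_1=\frac{\alpha\ell_1(\ell_2+\ell_3-\ell_1)}{Z},\qquad
\beta_3=\frac{\alpha(1-\alpha)\ell_3(\ell_1+\ell_2-\ell_3)}{Z},\\
Z=\alpha\ell_1(\ell_2+\ell_3-\ell_1)+(1-\alpha)\ell_2(\ell_1+\ell_3-\ell_2).
\end{gather*}
\item[{\bf (iii)}] If $\ell_3\ge\ell_1+\ell_2$, then $\nu=(\alpha,1-\alpha,0)$.
\end{enumerate}
Moreover, almost surely, $W_e(n)/n$ has a limit $\chi_e$ for every $e\in E$. For an edge $e$ of $G_i$, we have $\chi_e\neq0$ if and only if $\nu_i>0$ and $e$ lies on a geodesic of $G_i$.
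\end{theorem}

The denominators of $\beta_1$ and $\beta_3$ are written differently in~\cite{MV}. Expanding shows that both are equal to $Z$:
\begin{align*}
Z&=\ell_1\ell_3+(\ell_2-\ell_1)\big((1-\alpha)(\ell_3-\ell_2)+\alpha\ell_1\big)\\
&=\alpha(\ell_2-\ell_1)(\ell_1+\ell_2-\ell_3)+\ell_2(\ell_1-\ell_2+\ell_3).
\end{align*}

\noindent{\bf Ideas of the proof:} Let $C_i$ be the effective conductance of $G_i$. We follow $\log C_i$ instead of $N_i/n$, because on this scale the total noise is finite. We also use the coordinates
\[x=\big((1-\alpha)C_1,\ \alpha C_2,\ C_3\big),\qquad y=\frac{x}{x_1+x_2+x_3},\]
in which $\alpha$ disappears. After a change of time, the dynamics are a discrete version of
\[\frac{d}{dt}\log x_i=\frac{1-y_i}{\ell_i}\qquad(i=1,2,3).\]
There is a unique probability vector $q$ of the form $q_i=\max(1-\lambda\ell_i,0)$, and $\sum_iq_i\log(q_i/y_i)$ decreases along these dynamics. This gives $y\to q$. The three regimes correspond to the possible supports of $q$.

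\subsection{Discussion}

{\bf Comparison with the original proof:} In~\cite{MV}, the process on each side is first identified with a time-changed single-nest process, so that~\cite{KMSa} can be applied. A coupling with an urn then shows that each $N_i$ grows at least polynomially, which is needed to control the error term of a stochastic approximation. Finally, the Bendixson--Dulac and Poincar\'e--Bendixson theorems give convergence to a zero of the vector field, and the unwanted zeros are ruled out one at a time.

Here, the identification and the results of~\cite{KMSa} are replaced by Lemma~\ref{lem:prob}(a) and a short induction. No polynomial lower bound on $N_i$ is needed. No equilibrium has to be ruled out either, since the entropy leads directly to the correct one.

\medskip\noindent
{\bf Origin of the tools:} Tracking effective conductances by induction on a series-parallel graph is the strategy of~\cite{KMSa}, where an estimate of the form~\eqref{eq:cond} is proved for one nest. The probabilities in Lemma~\ref{lem:prob}(b) are those computed in~\cite{MV}. Dividing each reinforcement by the current weight, to obtain a convergent martingale and hence a logarithm, is a familiar device for vertex-reinforced walks; see Pemantle and Volkov~\cite{PV} and Tarr\`es~\cite{T}. Differences of length-weighted logarithms were used for the deterministic physarum model on parallel links by Miyaji and Ohnishi~\cite{MO}; see also~\cite{BMV}. Relative entropy is the classical Lyapunov function for replicator equations~\cite[Chapter~7]{HS}. Our contribution is the choice of the coordinates $x$ and the observation that these tools then give the whole theorem.

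\medskip\noindent
{\bf Other ant walks:} Reinforcing the whole trace of each ant is studied in~\cite{KMSb}, and erasing loops forwards is studied by Armfield and Mailler~\cite{AM}. We do not treat these variants, nor the conjecture of~\cite{MV} that the multi-nest process converges on every graph.

\section{Strategy and preliminary results}

This section describes what happens inside each side of the triangle. Section~\ref{sec:proof} then deals with the competition between the sides.

Fix a recursive construction of each of $G_1,G_2,G_3$. A \emph{block} is any of the series-parallel graphs that occur in these constructions, from the single edges up to the $G_i$ themselves. A vertex is \emph{inner} for a block $H$ if it belongs to $H$ and is not one of its terminals. All edges of $G$ at an inner vertex belong to $H$, and $\nest_1,\nest_2,\food$ are never inner. Hence, if $\gamma_n$ contains an edge of $H$, its edges in $H$ form a path between the two terminals. We then say that $\gamma_n$ \emph{uses} $H$. We write:
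\begin{itemize}
\item $N_H(n)$ for the number of paths among $\gamma_1,\dots,\gamma_n$ that use $H$;
\item $p_H(n)$ for the conditional probability that $\gamma_{n+1}$ uses $H$, given the first $n$ ants;
\item $C_H(n)$ for the effective conductance between the terminals of $H$ alone, with weights $W_e(n)$.
\end{itemize}
The index $G_i$ is shortened to $i$. If $H$ is a single edge $e$, then $C_H=W_e=1+N_H$. If $H$ is made of the blocks $A$ and $B$, then
\begin{equation}\label{eq:rules}
\begin{array}{llll}
\text{in series:}& N_H=N_A=N_B,& C_H^{-1}=C_A^{-1}+C_B^{-1},& h_H=h_A+h_B;\\[3pt]
\text{in parallel:}& N_H=N_A+N_B,& C_H=C_A+C_B,& h_H=\min(h_A,h_B).
\end{array}
\end{equation}
Note also that $N_1(n)+N_2(n)=n$.

\subsection{Conductances and reinforcement probabilities}

In this subsection $n$ is fixed and omitted, and we condition on the first $n$ ants. Let $w(s)$ be the total weight of the edges of $G$ at a vertex $s$. A \emph{crossing} of a block $H$ is a walk along edges of $H$, from one terminal to the other, all of whose intermediate vertices are inner. For a terminal $s\ne\food$ of $H$,
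\begin{equation}\label{eq:escape}
\mathbb P(\text{the walk started at $s$ begins with a crossing of $H$})=\frac{C_H}{w(s)}.
\end{equation}
For the walk on $H$ alone, this is the standard formula for the probability of reaching the other terminal before returning to $s$ (see~\cite[Section~2.2]{LP}). Passing from $H$ to $G$ only changes the normalisation of the first step.

\begin{lemma}\label{lem:prob}
{\bf (a)} If a block $H$ is made of $A$ and $B$ in parallel, then $p_A/C_A=p_B/C_B$.

\noindent{\bf (b)} With $D=C_1C_2+C_1C_3+C_2C_3$, we have
\[\frac{p_1}{C_1}=\frac{\alpha C_2+C_3}{D},\qquad
\frac{p_2}{C_2}=\frac{(1-\alpha)C_1+C_3}{D},\qquad
\frac{p_3}{C_3}=\frac{(1-\alpha)C_1+\alpha C_2}{D}.\]
\end{lemma}

\begin{proof}
{\bf (a)} Fix the starting nest. Write a trajectory that crosses $H$ as $\omega^-\xi\,\omega^+$, where $\xi$ is its first crossing of $H$. Given $(\omega^-,\omega^+)$, the piece $\xi$ can be any crossing of $H$ in the prescribed direction, with probability proportional to the product of its transition probabilities. By~\eqref{eq:escape}, it lies in $A$ with conditional probability $C_A/C_H$.

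Now follow the return path $\gamma$ from $\food$. It uses $H$ if and only if it comes to a vertex whose entry edge is in $H$. The first such vertex is either $\food$ or is reached by $\gamma$ along an edge outside $H$, so it is a terminal of $H$. If the ant first reaches a terminal along an edge of $H$, then it has just completed its first crossing of $H$. Thus, when $\gamma$ uses $H$, it contains the last edge of $\xi$, and so it uses $A$ if and only if $\xi$ lies in $A$.

Finally, changing $\xi$ affects neither the set of vertices whose entry edge is outside $H$ nor the entry edges of these vertices. Whether $\gamma$ uses $H$ is therefore determined by $(\omega^-,\omega^+)$. Hence $p_A=p_HC_A/C_H$, and likewise $p_B=p_HC_B/C_H$.

{\bf (b)} By~\eqref{eq:escape}, the successive crossings of $G_1,G_2,G_3$ form a random walk on a triangle with edge weights $C_1,C_2,C_3$. Let $r_j$ be the probability that an ant started at $\nest_j$ arrives at $\food$ through $G_1$. Then $r_1=(C_1+C_3r_2)/(C_1+C_3)$ and $r_2=C_3r_1/(C_2+C_3)$, so that
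\[r_1=C_1(C_2+C_3)/D,\qquad r_2=C_1C_3/D.\]
The path $\gamma$ is simple and contains the last edge of the trajectory. Therefore $p_1=1-p_2=\alpha r_1+(1-\alpha)r_2$ and $p_3=\alpha(1-r_1)+(1-\alpha)r_2$, which gives the stated formulas.
\end{proof}

\subsection{A logarithmic martingale}

Let $\theta=1-1/|E|\in(0,1)$. We will prove that every block satisfies
\begin{equation}\label{eq:cond}
C_H(n)=\frac{N_H(n)}{h_H}+O\big((1+N_H(n))^{\theta}\big),
\end{equation}
where, as everywhere below, the implied constant may be random. The next lemma is what makes this estimate suitable for an induction.

\begin{lemma}\label{lem:log}
Let $H$ be a block. Almost surely on the event that~\eqref{eq:cond} holds,
\begin{equation}\label{eq:log}
h_H\log C_H(n)-\sum_{k<n}\frac{p_H(k)}{C_H(k)}\quad\text{converges to a finite limit.}
\end{equation}
\end{lemma}

\begin{proof}
Let $|H|$ be the number of edges of $H$. An immediate induction using~\eqref{eq:rules} gives the deterministic bound $C_H\ge(1+N_H)/|H|$. Let $I_k=N_H(k+1)-N_H(k)\in\{0,1\}$. The martingale $M_n=\sum_{k<n}(I_k-p_H(k))/C_H(k)$ satisfies
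\[\mathbb E[M_n^2]\le\mathbb E\sum_{k\ge0}\frac{p_H(k)}{C_H(k)^2}=\mathbb E\sum_{k\ge0}\frac{I_k}{C_H(k)^2}\le|H|^2\sum_{j\ge1}\frac1{j^2}<\infty,\]
so it converges almost surely.

It remains to see that $h_H\log C_H(n)-\sum_{k<n}I_k/C_H(k)$ converges. If $N_H$ is bounded, this sequence is eventually constant. Otherwise, by~\eqref{eq:cond}, the $j$-th non-zero term of the sum is $h_H/j+O(j^{\theta-2})$. The sum is thus $h_H\log N_H(n)$ plus a convergent sequence, while $\log C_H(n)-\log N_H(n)\to-\log h_H$.
\end{proof}

\subsection{The process inside a series-parallel graph}

\begin{proposition}\label{prop:block}
Almost surely, every block $H$ satisfies~\eqref{eq:cond}, \eqref{eq:log} and the following property:
\begin{enumerate}
\item[$(\ast)$] if $N_H(n)\to\infty$, then $W_e(n)/N_H(n)$ converges for every edge $e$ of $H$, and the limit is positive if and only if $e$ lies on a geodesic of $H$.
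\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|H|$. By Lemma~\ref{lem:log}, only~\eqref{eq:cond} and $(\ast)$ need checking. Both are trivial if $H$ is an edge or if $N_H$ is bounded. So let $H$ be made of $A$ and $B$, and assume that $N_H\to\infty$.

{\bf Series case:} By~\eqref{eq:rules} and the induction hypothesis, $C_H^{-1}=(h_H/N_H)\big(1+O(N_H^{\theta-1})\big)$, which is~\eqref{eq:cond}. The geodesics of $H$ are the concatenations of a geodesic of $A$ and a geodesic of $B$, so $(\ast)$ is inherited.

{\bf Parallel case:} Say $h_A\le h_B$. By Lemma~\ref{lem:prob}(a), the sum in~\eqref{eq:log} is the same for $A$ and for $B$. Subtracting, we see that $C_A^{h_A}/C_B^{h_B}$ has a limit in $(0,\infty)$. Since $N_A+N_B\to\infty$, \eqref{eq:cond} for $A$ and $B$ shows that one of $C_A,C_B$ tends to infinity, and hence both do. Using~\eqref{eq:cond} again, both $N_A$ and $N_B$ tend to infinity, and
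\[N_A^{h_A}/N_B^{h_B}\quad\text{has a limit in }(0,\infty).\]
\begin{itemize}
\item If $h_A=h_B$, then $N_A/N_H$ and $N_B/N_H$ have positive limits, and the geodesics of $H$ are those of $A$ together with those of $B$.
\item If $h_A<h_B$, then $h_A/h_B\le1-1/h_B\le\theta$, so $N_B=O(N_H^\theta)$ and $N_A/N_H\to1$. The geodesics of $H$ are those of $A$.
\end{itemize}
In both cases, $(\ast)$ for $H$ follows from $(\ast)$ for $A$ and $B$, and
\[C_H=\frac{N_A}{h_A}+\frac{N_B}{h_B}+O(N_H^\theta)=\frac{N_H}{h_H}+O(N_H^\theta).\qedhere\]
\end{proof}

\begin{remark}
The triangle played no role in this proof. The same argument applies to the single-nest process on a series-parallel graph $H$ whose terminals are the nest and the food. There $N_H(n)=n$, and $(\ast)$ is~\cite[Theorem~1.3]{KMSa}.
\end{remark}

\section{Proof of the main result (Theorem~\ref{thm:main})}\label{sec:proof}

\subsection{A deterministic recursion}

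As $\lambda$ increases from $0$, the continuous function $\sum_{i=1}^3\max(1-\lambda\ell_i,0)$ decreases strictly from $3$ until it reaches $0$. There is thus a unique $\lambda>0$ for which
\begin{equation}\label{eq:q}
q_i=\max(1-\lambda\ell_i,0)\qquad(i=1,2,3)
\end{equation}
defines a probability vector $q$. For $u\in\mathbb R^3$, let $\sigma(u)$ be the probability vector with coordinates $\sigma_i(u)=e^{u_i}/(e^{u_1}+e^{u_2}+e^{u_3})$.

\begin{lemma}\label{lem:det}
Let $t_n>0$ satisfy $t_n\to0$ and $\sum_nt_n=\infty$. Suppose that vectors $u(n)\in\mathbb R^3$ and probability vectors $y(n)$ satisfy $y(n)-\sigma(u(n))\to0$ and
\begin{equation}\label{eq:rec}
u_i(n+1)-u_i(n)=t_n\,\frac{1-y_i(n)}{\ell_i}\qquad(i=1,2,3).
\end{equation}
Then $y(n)\to q$.
\end{lemma}

\begin{proof}
For any probability vector $y$,
\begin{equation}\label{eq:key}
\sum_i(y_i-q_i)\frac{1-y_i}{\ell_i}=\sum_i(y_i-q_i)\frac{(1-\lambda\ell_i)-y_i}{\ell_i}\le-\sum_i\frac{(y_i-q_i)^2}{\ell_i}.
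\end{equation}
The equality holds because $\sum_i(y_i-q_i)=0$. The inequality holds term by term: either $1-\lambda\ell_i=q_i$, or $1-\lambda\ell_i<0=q_i\le y_i$.

Consider the relative entropy $\Phi(u)=\sum_{i:\,q_i>0}q_i\log(q_i/\sigma_i(u))$ and set $\Phi_n=\Phi(u(n))$. By Pinsker's inequality, $\Phi(u)\ge\frac12\|\sigma(u)-q\|_1^2$, so it is enough to prove that $\Phi_n\to0$. Up to an additive constant, $\Phi(u)=\log\sum_ie^{u_i}-\sum_iq_iu_i$. Its gradient is $\sigma-q$, which is bounded and Lipschitz. Taylor's formula, \eqref{eq:rec} and~\eqref{eq:key} therefore give $\Phi_{n+1}-\Phi_n\to0$ and
\[\Phi_{n+1}-\Phi_n\le-t_n\Big(\sum_i\frac{(y_i(n)-q_i)^2}{\ell_i}+o(1)\Big).\]

Fix $\varepsilon>0$. Since $\Phi(u)\to0$ as $\sigma(u)\to q$, the condition $\Phi(u)\ge\varepsilon$ keeps $\sigma(u)$ bounded away from $q$. Hence there is $\delta>0$ such that, for all large $n$,
\[\Phi_n\ge\varepsilon\quad\Longrightarrow\quad\Phi_{n+1}\le\Phi_n-\delta t_n.\]
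As $\sum_nt_n=\infty$, we have $\Phi_n<\varepsilon$ infinitely often. At large times, the sequence can increase only from a value below $\varepsilon$, and by at most $\varepsilon$. So $\limsup_n\Phi_n\le2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the almost sure event of Proposition~\ref{prop:block}. With $D(n)$ as in Lemma~\ref{lem:prob}(b), set
\[x(n)=\big((1-\alpha)C_1(n),\,\alpha C_2(n),\,C_3(n)\big),\quad S(n)=\sum_ix_i(n),\quad y(n)=\frac{x(n)}{S(n)},\quad t_n=\frac{S(n)}{D(n)}.\]
The three formulas of Lemma~\ref{lem:prob}(b) then read $p_i(n)/C_i(n)=t_n(1-y_i(n))$. By~\eqref{eq:log}, there are finite random variables $c_i$ such that
\[u_i(n):=c_i+\sum_{k<n}t_k\,\frac{1-y_i(k)}{\ell_i}=\log x_i(n)+o(1).\]
In particular, \eqref{eq:rec} holds and $y(n)-\sigma(u(n))\to0$.

By~\eqref{eq:cond}, each $C_i(n)$ either is eventually constant, or tends to infinity and is equivalent to $N_i(n)/\ell_i$. The latter happens for at least one $i$, because $N_1(n)+N_2(n)=n$. So $\sum_i\ell_iu_i(n)$ tends to infinity and its increments tend to zero. These increments are $t_n\sum_i(1-y_i(n))=2t_n$, whence $\sum_nt_n=\infty$ and $t_n\to0$. Lemma~\ref{lem:det} now gives $y(n)\to q$.

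Let
\[m=\big(\alpha\ell_1q_1,\ (1-\alpha)\ell_2q_2,\ \alpha(1-\alpha)\ell_3q_3\big).\]
By~\eqref{eq:cond}, we have $S(n)=O(n)$ and
\[N_i(n)=\ell_iC_i(n)+o(n)=\frac{S(n)}{\alpha(1-\alpha)}\,m_i+o(n).\]
Since $q_3<1$, we have $m_1+m_2>0$. Using $N_1(n)+N_2(n)=n$ once more, we obtain
\[\frac{N_i(n)}{n}\longrightarrow\nu_i:=\frac{m_i}{m_1+m_2}.\]
To identify this limit, we solve~\eqref{eq:q}.

$\bullet$ In case {\bf (i)}, $\lambda=1/(\ell_1+\ell_3)$ and $q=\lambda(\ell_3,0,\ell_1)$. Thus $m=\alpha\lambda\ell_1\ell_3\,(1,0,1-\alpha)$ and $\nu=(1,0,1-\alpha)$.

$\bullet$ In case {\bf (ii)}, all three strict triangle inequalities hold, as $\ell_1\le\ell_2$. With $L=\ell_1+\ell_2+\ell_3$, we get $\lambda=2/L$ and $q_i=(L-2\ell_i)/L>0$. Thus $m_1+m_2=Z/L$ and $\nu=(\beta_1,1-\beta_1,\beta_3)$.

$\bullet$ In case {\bf (iii)}, $\lambda=1/(\ell_1+\ell_2)$ and $q=\lambda(\ell_2,\ell_1,0)$. Thus $m=\lambda\ell_1\ell_2\,(\alpha,1-\alpha,0)$ and $\nu=(\alpha,1-\alpha,0)$.

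Finally, let $e$ be an edge of $G_i$. If $\nu_i=0$, then $W_e(n)\le1+N_i(n)=o(n)$. If $\nu_i>0$, then by $(\ast)$ the ratio $W_e(n)/n$ converges to $\nu_i\lim_nW_e(n)/N_i(n)$, which is positive exactly when $e$ lies on a geodesic of $G_i$.
\end{proof}

\end{document}
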